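\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Red}{\mathtt{Red}}
\newcommand{\AC}{\mathsf{AC}^{0}}
\newcommand{\ACC}{\mathsf{ACC}^{0}}
\newcommand{\NC}{\mathsf{NC}^{1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\pr}{pr}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{problem}[subsection]{Problem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Holonomy and reduced words in Coxeter groups}
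\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Coxeter group of finite rank, and let $\Red(W)$ be the
regular language of its reduced words. We determine the groups that
occur in the syntactic monoid of $\Red(W)$, in terms of normalizers of
finite parabolic subgroups and of coroot lattices. Hence we determine
when $\Red(W)$ is star-free, and we show that an explicit solvability
condition governs whether it lies in $\ACC$ or is $\NC$-complete. For
an irreducible affine Weyl group the language always lies in $\ACC$,
lies in $\AC$ exactly when there are at most four generators, and is
star-free only in type $\widetilde A_{1}$. In type $E_{10}$ it is
$\NC$-complete.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let
$\Red(W)\subset S^{*}$ be the set of its reduced words. Brink and
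Howlett \cite{bh} proved that $\Red(W)$ is a regular language. Their
automaton remembers which walls, from a fixed finite set near the
current chamber, have already been crossed. For affine Weyl groups its
states are the regions of the Shi arrangement \cite{eriksson,headley},
and much is now known about the states of the minimal automaton in
general \cite{hnw,py}.

Regular languages differ widely in difficulty, and the number of states
says little about this. What matters is the collection of groups inside
a finite monoid attached to the language, its \emph{syntactic monoid}
(\S\ref{ss:languages}). If these groups are all trivial, the language is
\emph{star-free}, or equivalently definable in first-order logic. If
they are solvable, it is recognized by circuits of bounded depth that
can count modulo a fixed integer. Otherwise it is as hard as any regular
language.

\subsection{}
This paper treats the following problem.

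\begin{problem}\label{prob:main}
For which Coxeter groups is $\Red(W)$ star-free? More generally, which
groups occur in its syntactic monoid?
\end{problem}

Here is an example of what is at stake. In type $\widetilde A_{2}$, with
generators $s,t,u$, the element $stu$ is a glide reflection. The gallery
spelled by its powers runs between two parallel walls, which $stu$
interchanges, and one of these is the wall of $t$. Consequently
\[
t\,(stu)^{n}\,t\quad\text{is reduced if and only if $n$ is odd.}
\]
A machine that recognizes reduced words must therefore count modulo $2$,
and $\Red(W)$ is not star-free.

The study of star-free languages of geodesics was begun by Hermiller,
Holt and Rees \cite{hhr}. They proved star-freeness for certain small
cancellation presentations and, with suitable generators, for virtually
abelian groups. They showed that the property depends on the generating
set and is preserved by graph products, which settles the right-angled
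case of Problem \ref{prob:main}. The difficulty of languages attached to
Coxeter groups has also come up recently in machine learning
\cite{grigsby}. We have not seen Problem \ref{prob:main} recorded as a
formal conjecture, and we know of no earlier criterion that applies to
all Coxeter groups.

\subsection{}
We solve Problem \ref{prob:main} for every Coxeter group of finite rank
(Theorem \ref{thm:main}). The groups in the syntactic monoid come from
two sources. Affine subdiagrams contribute abelian groups, which are
quotients of coroot lattices. Subdiagrams of indefinite type contribute
groups of diagram automorphisms of finite parabolic subgroups, induced
by their normalizers. As an illustration, $\Red(W)$ is finite in type
$E_{8}$, lies in $\ACC$ but not in $\AC$ in type
$E_{9}=\widetilde E_{8}$, and is $\NC$-complete in type $E_{10}$ (Theorem
\ref{thm:affine} and Corollary \ref{cor:e10}).

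The proof has two parts. The first (\S\ref{s:holonomy}) shows that the
example above is typical. A long periodic reduced word forgets every
wall crossed before it began, except for those that run parallel to it.
We deduce that each maximal subgroup of the syntactic monoid is a group
of permutations of such parallel walls, which we call a holonomy group.
This rests on the finiteness theorem of Brink and Howlett, and on
Krammer's notion of a periodic root \cite{krammer}.

The second part computes the holonomy groups. In affine type
(\S\ref{s:affine}) they come from the elements of length zero attached
to a Levi subsystem, which are familiar from the theory of straight
elements \cite{henie}. In indefinite type (\S\ref{s:indefinite}) we use
the rank one isometries of Caprace and Fujiwara \cite{cf}.

\section{Background}\label{s:background}

\subsection{}
General references are \cite{humphreys,davis} for Coxeter groups and
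\cite{straubing} for languages and circuits.

Let $\Phi=\Phi^{+}\cup\Phi^{-}$ be the root system of the geometric
representation of $W$, with simple roots $\alpha_{s}$, $s\in S$. Write
$s_{\beta}$ for the reflection in $\beta\in\Phi$, and $\ell$ for the
length function. We call the elements of $W$ \emph{chambers}. Each pair
$\pm\beta$ defines a \emph{wall} $H_{\beta}$. It \emph{separates} two
chambers $c,c'$ if $c^{-1}\beta$ and $c'^{-1}\beta$ have opposite signs,
and it is \emph{adjacent} to $c$ if one of $\pm c^{-1}\beta$ is simple.
Put
\[
\Inv(w)=\{\beta\in\Phi^{+}\mid w^{-1}\beta\in\Phi^{-}\}.
\]
These are the roots whose walls separate $1$ from $w$. We use the same
symbol for a word and for the element that it represents. A word read
from a chamber traces a gallery, and it is reduced if and only if this
gallery crosses no wall twice.

For $I\subset S$ we write $W_{I}$, $\Phi_{I}$ and $\Pi_{I}$ for the
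standard parabolic subgroup, its roots and its simple roots. Let
$I^{\perp}$ be the set of elements of $S\smallsetminus I$ commuting with
all of $I$. We call $I$ \emph{spherical} if $W_{I}$ is finite. An
irreducible $I$ that is neither spherical nor affine is
\emph{indefinite}. The \emph{support} of a reduced word $w$ is its set
of letters $I$. The reflections in the roots of $\Inv(w)$ generate
$W_{I}$.

\subsection{}\label{ss:facts}
A \emph{parabolic subgroup} is a conjugate of some $W_{I}$. We need the
following facts.
\begin{enumerate}
\item[(F1)] Every subset $Y\subset W$ lies in a smallest parabolic
subgroup $\Pc(Y)$, and this is finite if $Y$ is a finite subgroup
\cite{krammer}.
\item[(F2)] If no component of $I$ is spherical, the normalizer of
$W_{I}$ is $W_{I}\times W_{I^{\perp}}$. An infinite irreducible $W$ has
no proper parabolic subgroup of finite index \cite{deodhar,krammer}.
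\item[(F3)] Every subgroup $Y\subset W$ contains an element $y$ such
that $\Pc(y)$ has finite index in $\Pc(Y)$ \cite{cm}.
\item[(F4)] Let $\Psi\subset\Phi$ be stable under its own reflections,
and put $\Psi^{+}=\Psi\cap\Phi^{+}$ and
\[
\Delta=\{\beta\in\Psi^{+}\mid\Inv(s_{\beta})\cap\Psi=\{\beta\}\}.
\]
Then $\Psi$ is the orbit of $\Delta$ under the group generated by the
reflections in $\Delta$, and every root of $\Psi^{+}$ is a nonnegative
combination of $\Delta$ \cite{dyer}. In particular $y\Delta=\Delta$ if
and only if $y\Psi^{+}=\Psi^{+}$.
\end{enumerate}

Say that a wall $H$ is \emph{small at} a chamber $c$ if no other wall
separates $c$ from all the chambers adjacent to $H$. Brink and Howlett
\cite{bh} proved that only finitely many walls are small at $1$. The
next lemma is the observation behind their automaton.

\begin{lemma}\label{lem:small}
Let $s,t\in S$ and let $z$ be a word such that $sz$ and $zt$ are reduced
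but $szt$ is not. Then the first and last steps of the gallery of $szt$
cross the same wall $H$, and $H$ is small at every chamber between these
steps.
\end{lemma}

\begin{proof}
Some wall $H$ is crossed twice, necessarily at the first and last steps.
Both ends of the gallery of $z$ are then adjacent to $H$. A wall
separating one of its chambers from both ends would be crossed twice by
the reduced word $z$.
\end{proof}

Every nonreduced word has a factor of this form. We call it a
\emph{minimal factor}, and we call $H$ its wall.

\subsection{}\label{ss:languages}
Let $L\subset S^{*}$ be a regular language. Two words $y,y'$ are
\emph{syntactically equivalent} if, for all words $u$ and $w$, we have
$uyw\in L$ exactly when $uy'w\in L$. The classes form a finite monoid
$M$, the \emph{syntactic monoid}, with quotient map
$\eta\colon S^{*}\to M$. A \emph{subgroup} of $M$ is a subsemigroup that
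is a group. Its identity is an idempotent $e$, and it lies in the
\emph{maximal subgroup} $M(e)$, the group of units of $eMe$.

The language $L$ is \emph{star-free} if it can be built from finite
languages by Boolean operations and concatenation. The class $\AC$
consists of the languages recognized by Boolean circuits of polynomial
size, bounded depth and unbounded fan-in. The class $\ACC$ also allows
gates that count modulo a fixed integer, while $\NC$ allows logarithmic
depth with bounded fan-in. We have $\AC\subsetneq\ACC\subset\NC$, and
every regular language is in $\NC$. The following results relate these
notions to $M$.
\begin{enumerate}
\item[(L1)] $L$ is star-free if and only if every subgroup of $M$ is
trivial \cite{schutz}.
\item[(L2)] If every subgroup of $M$ is solvable then $L\in\ACC$.
Otherwise $L$ is $\NC$-complete under constant-depth reductions
\cite{barrington,bt,bcst}.
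\item[(L3)] $L\in\AC$ if and only if there is no $n$ for which the image
of the set of words of length $n$ contains a nontrivial subgroup of $M$
\cite{bcst}.
\end{enumerate}
The condition in (L3) fails exactly when two words $y,y'$ of equal
length have distinct images in one subgroup. Indeed, if that subgroup
has order $k$, then the words $(yy'^{k-1})^{j}y'^{k(k-j)}$,
$0\leq j<k$, have equal length, and their images form a nontrivial
cyclic group. The converse is clear.

From now on $L=\Red(W)$. The nonreduced words form one class, the zero of
$M$. The class of the empty word contains no other word, since a nonempty
word cannot be followed by its own last letter. Thus $M(0)$ and $M(1)$
are trivial.

\section{The holonomy group}\label{s:holonomy}

\subsection{}
A nonempty word $x$ is \emph{straight} if all its powers are reduced. It
then spells a bi-infinite gallery through the chambers $x^{j}$, $j\in\Z$,
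that crosses no wall twice.

For any $x\in W$, call a root or its wall \emph{periodic} if the root is
fixed by a positive power of $x$. The set $\Psi_{x}$ of periodic roots
is stable under its own reflections. Let $\Delta_{x}$ be its simple
system, as in (F4). If $H$ is not periodic then the walls $x^{-j}H$ are
distinct, and so for every $c\in W$
\begin{equation}\label{eq:finite}
\text{$H$ separates $x^{j}$ from $x^{j}c$ for only finitely many $j$.}
\end{equation}

\begin{lemma}\label{lem:periodic}
Let $x$ be straight, with support $I$.
\begin{enumerate}
\item The gallery of $x$ crosses no periodic wall, and
$x\Delta_{x}=\Delta_{x}$.
\item The set $\Delta_{x}$ is finite.
\item We have $\Pc(x)=W_{I}$ and
$\Psi_{x}\subset\Phi_{I}\cup\Phi_{I^{\perp}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the bi-infinite gallery crossed a periodic wall once, it would do
so infinitely often. Hence $x\Psi_{x}^{+}=\Psi_{x}^{+}$.

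(2) We show that $H_{\beta}$ is small at $1$ for each
$\beta\in\Delta_{x}$. Let $c$ be the chamber just before the crossing of
$H_{\beta}$ on a minimal gallery from $1$ to $s_{\beta}$. No periodic
wall separates $1$ from $c$. Suppose that $H$ separates $1$ from all
chambers adjacent to $H_{\beta}$. Then $H$ separates $1$ from $c$, so it
is not periodic. Choose $k\geq1$ with $x^{k}\beta=\beta$. All the
chambers $x^{kj}c$ are adjacent to $H_{\beta}$, so by \eqref{eq:finite}
the wall $H$ separates $1$ from $x^{kj}$ whenever $|j|$ is large. Then
the bi-infinite gallery crosses $H$ twice, which is impossible.

(3) Write $\Pc(x)=gW_{K}g^{-1}$. The chambers $x^{j}g$ lie in $gW_{K}$,
so the reflection in any wall separating two of them lies in $\Pc(x)$. If
$\gamma\in\Inv(x)$, then $H_{\gamma}$ is not periodic and separates
$x^{-j}$ from $x^{j}$ for all $j\geq1$. By \eqref{eq:finite} it separates
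$x^{-j}g$ from $x^{j}g$ for large $j$. Therefore $\Pc(x)=W_{I}$.

The projection of $x$ to each component of $I$ is straight, so no
component is spherical. If $x^{k}\beta=\beta$, then $s_{\beta}$ commutes
with $x^{k}$ and hence normalizes $\Pc(x^{k})=W_{I}$. By (F2) it is a
reflection of $W_{I}\times W_{I^{\perp}}$.
\end{proof}

\begin{definition}\label{def:holonomy}
Let $x$ be straight. Let $\sL(x)$ be the set of words $y$ such that
$y\Delta_{x}=\Delta_{x}$ and $x^{n}yx^{n}$ is reduced for all $n\geq0$.
The \emph{holonomy group} $G(x)$ is the set of permutations of
$\Delta_{x}$ induced by the words of $\sL(x)$.
\end{definition}

Theorem \ref{thm:holonomy} will show that $G(x)$ is indeed a group.
Neither $\sL(x)$ nor $G(x)$ changes when we replace $x$ by a positive
power.

We call a straight word $x$ \emph{long} if it satisfies three conditions:
\begin{enumerate}
\item[(a)] $x$ fixes every root of $\Psi_{x}$;
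\item[(b)] every wall that is small at all chambers of the gallery of $x$
is periodic;
\item[(c)] $\eta(x)$ is idempotent.
\end{enumerate}
Every straight word $x$ has a long power $x^{k}$. For (a) use Lemma
\ref{lem:periodic}, and for (c) use the finiteness of $M$. For (b), take
$k$ at least the number of walls that are small at $1$. If $H$ is small at
$1,x,\dotsc,x^{k}$, then two of the walls $x^{-j}H$, $0\leq j\leq k$,
must coincide.

\begin{lemma}\label{lem:context}
Let $x$ be long.
\begin{enumerate}
\item Let $y\in\sL(x)$ and let $u,w$ be words. Then $uxyxw$ is reduced if
and only if $ux$ and $xw$ are reduced and there is no $\beta\in\Psi_{x}$
with $\beta\in\Inv(w)$ and $y\beta\in\Inv(u^{-1})$.
\item For each $\beta\in\Delta_{x}$ there are words $u_{\beta}$ and
$w_{\beta}$ such that $u_{\beta}x$ and $xw_{\beta}$ are reduced and
\[
\Inv(u_{\beta}^{-1})\cap\Psi_{x}=\Inv(w_{\beta})\cap\Psi_{x}=\{\beta\}.
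\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $ux$ and $xw$ are reduced. Place the gallery so
that $u$ ends at the chamber $1$. Then $u$ crosses the walls of
$\Inv(u^{-1})$ and $w$ crosses those of $xyx\Inv(w)$. Since $xyx$ acts on
$\Psi_{x}$ as $y$ does, a root $\beta$ as in the statement gives a wall
that is crossed twice.

Conversely, suppose that $uxyxw$ has a minimal factor, with wall $H$. The
factor is not contained in $ux$, $xyx$ or $xw$. So one of the two
displayed copies of $x$ lies strictly between its first and last letters.
By Lemma \ref{lem:small} and (b), the root of $H$ lies in $\Psi_{x}$ or
in $xy\Psi_{x}$, and these sets are equal. The reduced word $xyx$
preserves $\Psi_{x}^{+}$, so it does not cross $H$. Hence the two
crossings occur in $u$ and in $w$, which gives the required root.

(2) Let $w_{\beta}$ be a reduced word for $x^{j}s_{\beta}$. By (a) and
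(F4) we have $\Inv(w_{\beta})\cap\Psi_{x}=\{\beta\}$. The finitely many
roots in $\Inv(x^{-1})$ are not periodic and do not lie in $\Inv(x^{j})$.
By \eqref{eq:finite} they do not lie in $\Inv(w_{\beta})$ when $j$ is
large, and then $xw_{\beta}$ is reduced. In the same way we take for
$u_{\beta}$ a reduced word for $(x^{-j}s_{\beta})^{-1}$.
\end{proof}

\begin{theorem}\label{thm:holonomy}
Let $x$ be long, and put $e=\eta(x)$. Then $G(x)$ is a group, and the map
$y\mapsto\eta(xyx)$ on $\sL(x)$ induces an isomorphism $G(x)\to M(e)$.
Every word whose image is in $M(e)$ belongs to $\sL(x)$. Every nontrivial
maximal subgroup of $M$ arises in this way.
\end{theorem}

\begin{proof}
Let $y\in\sL(x)$. By Lemma \ref{lem:context}(1), the class $\eta(xyx)$
depends only on the permutation of $\Delta_{x}$ induced by $y$. It also
determines that permutation, because for $\beta,\gamma\in\Delta_{x}$ the
word $u_{\gamma}xyxw_{\beta}$ is reduced exactly when
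$y\beta\neq\gamma$.

If $y,y'\in\sL(x)$ then $yxxy'\in\sL(x)$. To see this, apply Lemma
\ref{lem:context}(1) with $u=x^{n}$ and $w=xy'x^{n}$, and note that $u$
crosses no periodic wall. The empty word lies in $\sL(x)$ too. Hence
$G(x)$ is a group, and we have an injective homomorphism $G(x)\to M(e)$.

Now let $y$ be any word with $\eta(y)\in M(e)$, and choose $y'$
representing the inverse of $\eta(y)$. Since
$\eta(x^{n}yx^{n})=\eta(y)\neq0$, the words $x^{n}yx^{n}$ are reduced.
Fix $\beta\in\Delta_{x}$ and put $z=xyxy'x$. We have $\eta(z)=\eta(xx)$,
so $u_{\beta}z$ and $zw_{\beta}$ are reduced but $u_{\beta}zw_{\beta}$ is
not. A minimal factor of this word begins in $u_{\beta}$ and ends in
$w_{\beta}$. Its wall is small along each of the three copies of $x$, and
is not crossed by $z$. Condition (b) for the first copy shows that this
wall is $H_{\beta}$. For the second copy it shows that
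$y^{-1}\beta=(xy)^{-1}\beta$ lies in $\Psi_{x}^{+}$. Thus
$y^{-1}\Delta_{x}\subset\Psi_{x}^{+}$.

The same argument applied to $xy'xyx$, read from the right, gives
$y\Delta_{x}\subset\Psi_{x}^{+}$. By (F4) we get
$y\Psi_{x}^{+}=\Psi_{x}^{+}$. So $y\in\sL(x)$, and since
$\eta(y)=\eta(xyx)$ our homomorphism is onto.

Finally, any word representing an idempotent other than $0$ and $1$ is
straight, and its long powers represent the same idempotent.
\end{proof}

Combining this theorem with (L3), we obtain the following.

\begin{corollary}\label{cor:ac}
We have $\Red(W)\in\AC$ if and only if, for every straight word $x$, any
two words of $\sL(x)$ of equal length induce the same permutation of
$\Delta_{x}$.
\end{corollary}

\subsection{}
Next we remove words from the definition of $G(x)$. For $n\in W$ consider
two infinite galleries: the one spelled by the powers of $x^{-1}$
starting from $1$, and the one spelled by the powers of $x$ starting from
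$n$. We say that $n$ is \emph{divergent} for $x$ if only finitely many
walls are crossed by both.

\begin{lemma}\label{lem:splice}
Let $x$ be long. If $n$ is divergent and $n\Delta_{x}=\Delta_{x}$, then
for all large $a$ the reduced words for $x^{a}nx^{a}$ lie in $\sL(x)$.
Consequently $G(x)$ consists of the permutations induced by the divergent
elements that preserve $\Delta_{x}$.
\end{lemma}

\begin{proof}
Let $F$ be the finite set of walls that separate $1$ from $n$ or are
crossed by both galleries. For large $a$, the tails of the two galleries
beyond $x^{-a}$ and $nx^{a}$ cross no wall of $F$. A wall crossed by one
tail is then not crossed by the other, and does not separate $x^{-a}$
from $nx^{a}$. So the two tails, joined by a minimal gallery from
$x^{-a}$ to $nx^{a}$, form a gallery that crosses no wall twice. This
proves the first statement. For the second, note that $x^{a}nx^{a}$ acts
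on $\Delta_{x}$ as $n$ does, and that every word of $\sL(x)$ is
divergent.
\end{proof}

If $x$ is straight with support $I$, write $G_{I}(x)$ for its holonomy
group in the Coxeter system $(W_{I},I)$.

\begin{proposition}\label{prop:support}
Let $I_{1},\dotsc,I_{k}$ be the components of a subset of $S$, and let
$x_{j}$ be a straight word with support $I_{j}$. Then
$G_{I_{1}}(x_{1})\times\dotsb\times G_{I_{k}}(x_{k})$ embeds in $M$.
Every nontrivial maximal subgroup of $M$ is isomorphic to such a product.
\end{proposition}

\begin{proof}
Let $x$ be straight with support $I=I_{1}\cup\dotsb\cup I_{k}$ and
projections $x_{j}$. By Lemma \ref{lem:periodic}(3), the set $\Psi_{x}$
is the union of $\Phi_{I^{\perp}}$ and the sets
$\Psi_{x_{j}}\cap\Phi_{I_{j}}$. A word in the letters of $I$ fixes
$\Phi_{I^{\perp}}$ pointwise. It lies in $\sL(x)$ exactly when each of
its projections satisfies Definition \ref{def:holonomy} for $x_{j}$ in
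$W_{I_{j}}$. These words therefore induce a subgroup of $G(x)$ isomorphic
to the product, and Theorem \ref{thm:holonomy} embeds it in $M$.

Given a nontrivial maximal subgroup $M(e)$, choose a word for each of its
elements and concatenate these words. A suitable power $x$ of the result
is long and represents $e$. Every element of $M(e)$ is represented by a
word in the letters of $x$, and that word lies in $\sL(x)$. So for this
$x$ the subgroup above is all of $G(x)$.
\end{proof}

\section{Affine groups}\label{s:affine}

\subsection{}
In this section $W$ is an irreducible affine Weyl group. We write
$W=Q^{\vee}\rtimes W_{0}$, where $W_{0}$ is the Weyl group and $Q^{\vee}$
the coroot lattice of an irreducible reduced root system $R$ of rank $r$.
Thus $|S|=r+1$. The walls are the hyperplanes $\pair{\alpha}{v}=k$ with
$\alpha\in R$ and $k\in\Z$, and the chambers are the alcoves. We write
$t_{\mu}$ for translation by $\mu$.

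Let $K$ be a proper subset of a simple system of $R$. Denote the
corresponding subsystem by $R_{K}$, its Weyl group by $W_{0,K}$, and its
coroot and coweight lattices by $Q_{K}^{\vee}\subset P_{K}^{\vee}$. Let
$\pr$ be the orthogonal projection onto the span of $R_{K}$. Let $2\rho$
and $2\rho_{K}$ be the sums of the positive roots of $R$ and of $R_{K}$.
We define two homomorphisms on $Q^{\vee}/Q_{K}^{\vee}$ by
\[
h_{K}(\mu)=\pr(\mu)\in P_{K}^{\vee}/Q_{K}^{\vee},\qquad
\lambda_{K}(\mu)=\pair{2\rho-2\rho_{K}}{\mu}\in\Z.
\]

\begin{proposition}\label{prop:affine}
Up to isomorphism, the holonomy groups of $W$ are the images of the maps
$h_{K}$. Moreover $\Red(W)\in\AC$ if and only if $h_{K}$ vanishes on the
kernel of $\lambda_{K}$ for every $K$.
\end{proposition}

\begin{proof}
Let $x$ be long. After passing to a power we may assume that $x=t_{\nu}$
with $\nu\neq0$. Choose a simple system of $R$ for which $\nu$ is
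dominant, and let $K$ consist of the simple roots orthogonal to $\nu$.
Every proper $K$ occurs, since nontrivial translations are straight.

The periodic walls are those with $\alpha\in R_{K}$. Let $C$ be the
component of their complement that contains the base alcove. Its walls
are those of $\Delta_{x}$, and $\pr(C)$ is an alcove of $R_{K}$.

Let $n\in W$ have linear part $\bar n$. The two galleries used to define
divergence travel in the directions $-\nu$ and $\bar n\nu$. They cross
infinitely many common walls exactly when some $\alpha\in R$ has
$\pair{\alpha}{\nu}>0>\pair{\alpha}{\bar n\nu}$. So $n$ is divergent if
and only if $\nu$ and $\bar n\nu$ lie in a common closed Weyl chamber.
This means that $\bar n\nu=\nu$, that is, $\bar n\in W_{0,K}$.

By Lemma \ref{lem:splice}, the group $G(x)$ is thus induced by the
stabilizer $\Omega$ of $C$ in $Q^{\vee}\rtimes W_{0,K}$. The normal
subgroup $Q_{K}^{\vee}\rtimes W_{0,K}$ acts simply transitively on the
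alcoves of $R_{K}$. Hence $t_{\mu}w\mapsto\mu$ is an isomorphism
$\Omega\to Q^{\vee}/Q_{K}^{\vee}$, and we regard $h_{K}$ and
$\lambda_{K}$ as maps on $\Omega$. An element $t_{\mu}w\in\Omega$ acts on
the span of $R_{K}$ as $t_{\pr(\mu)}w$. It fixes every wall of $\pr(C)$
exactly when this map is the identity, which happens exactly when
$\pr(\mu)\in Q_{K}^{\vee}$. So $G(x)$ is the image of $h_{K}$.

We claim that $\ell(y)=\lambda_{K}(y)$ for $y=t_{\mu}w\in\sL(x)$. The
gallery of $y$ crosses no periodic wall. Let $\alpha$ be a positive root
outside $R_{K}$. Along the bi-infinite minimal gallery spelled by
$\dotsb xxyxx\dotsb$, the function $\alpha$ runs from $-\infty$ to
$+\infty$. So $y$ crosses the walls orthogonal to $\alpha$ only in the
increasing direction. If $p$ is a point of the base alcove, we get
\[
\ell(y)=\sum_{\alpha\in R^{+}\smallsetminus R_{K}}
\Bigl(\lfloor\pair{\alpha}{\mu+wp}\rfloor-
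\lfloor\pair{\alpha}{p}\rfloor\Bigr)=\lambda_{K}(\mu),
\]
because $w$ permutes $R^{+}\smallsetminus R_{K}$. This proves the claim.

If $h_{K}$ vanishes on the kernel of $\lambda_{K}$, it follows that words
of equal length in $\sL(x)$ induce the same permutation. Suppose instead
that $n\in\Omega$ has $\lambda_{K}(n)=0$ and $h_{K}(n)\neq0$. For large
$a$, the reduced words for $x^{a}nx^{a}$ and $x^{2a}$ lie in $\sL(x)$,
have equal length, and induce different permutations. Now apply Corollary
\ref{cor:ac}.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $W$ be an irreducible affine Weyl group. Then every subgroup of $M$
is abelian, and so $\Red(W)\in\ACC$. The language $\Red(W)$ lies in $\AC$
if and only if $|S|\leq4$, and it is star-free if and only if $|S|=2$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:holonomy}, Proposition
\ref{prop:affine} and (L2).

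If $r=1$ then $K$ is empty and $h_{K}$ is trivial. If $r\geq2$, choose
simple roots $\alpha,\beta$ with $\pair{\alpha}{\beta^{\vee}}=-1$. For
$K=\{\alpha\}$ we have $h_{K}(\beta^{\vee})\neq0$. By (L1) this settles
star-freeness.

Suppose that $r\leq3$, so that $|K|$ is $0$, $1$ or $r-1$. If $K$ is
empty then $h_{K}$ is trivial. If $|K|=r-1$ then
$Q^{\vee}/Q_{K}^{\vee}\cong\Z$ and $\lambda_{K}$ is injective. If
$K=\{\alpha\}$ then $h_{K}(\mu)$ is $\pair{\alpha}{\mu}$ modulo $2$. This
agrees with $\lambda_{K}(\mu)$ modulo $2$, since $\pair{2\rho}{\mu}$ is
even. Hence $\Red(W)\in\AC$.

Suppose that $r\geq4$ and $R\neq D_{4}$. The Dynkin diagram contains a
path $\alpha_{1},\alpha_{2},\alpha_{3},\alpha_{4}$ whose first edge is
simple. Put $K=\{\alpha_{1},\alpha_{2}\}$ and
$\kappa=-\pair{\alpha_{2}}{\alpha_{3}^{\vee}}\in\{1,2\}$. Then
$P_{K}^{\vee}/Q_{K}^{\vee}\cong\Z/3$, and
\[
\lambda_{K}(\alpha_{3}^{\vee})=2+2\kappa,\quad
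h_{K}(\alpha_{3}^{\vee})\neq0,\quad
\lambda_{K}(\alpha_{4}^{\vee})=2,\quad h_{K}(\alpha_{4}^{\vee})=0.
\]
So $\alpha_{3}^{\vee}-(1+\kappa)\alpha_{4}^{\vee}$ is killed by
$\lambda_{K}$ but not by $h_{K}$. For $D_{4}$, let $K$ consist of two end
nodes, let $\gamma$ be the third end node, and let $\beta$ be the central
node. Then $\beta^{\vee}-2\gamma^{\vee}$ has the same property. In both
cases $\Red(W)\notin\AC$.
\end{proof}

\section{Groups of indefinite type}\label{s:indefinite}

\subsection{}
In this section $S$ is irreducible and indefinite. Call $x\in W$
\emph{full} if $\Pc(x)=W$. By Lemma \ref{lem:periodic}, straight words
with support $S$ are full.

Positive powers of a full element $x$ are full. Indeed, $x$ has infinite
order by (F1), and it normalizes the product $P$ of the infinite
components of $\Pc(x^{k})$. By (F2) the normalizer of $P$ is a parabolic
subgroup with $P$ as a direct factor. It must be $W$, and irreducibility
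gives $P=W$.

Let $X$ be the Davis complex, a proper CAT(0) space on which $W$ acts
properly and cocompactly \cite{davis}. We realize each wall as the fixed
set of its reflection. The walls form a locally finite family of convex
sets, each of which cuts $X$ into two convex halves. A geodesic with two
points on a wall is contained in that wall \cite{noskov}. When a point of
$X$ is needed, a chamber $c$ stands for $co$, where $o$ is a fixed
interior point of the base chamber.

Let $x$ be full, and let $\Lambda\subset X$ be an axis of $x$. Identify
$\Lambda$ with $\R$ so that $x$ acts as translation by some $\tau>0$, and
let $\pi\colon X\to\Lambda$ be the nearest point projection. Caprace and
Fujiwara \cite{cf} proved that $x$ is a rank one isometry. By Bestvina
and Fujiwara \cite{bf}, its axis is therefore contracting, and there is a
constant $B$ with the following property:
\begin{quote}
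$(*)$ If $|\pi(p)-\pi(q)|\geq B$, then the segment $[p,q]$ passes within
distance $B$ of both $\pi(p)$ and $\pi(q)$.
\end{quote}

Let $E(x)$ be the group of all $n\in W$ such that
$nx^{k}n^{-1}=x^{\pm k}$ for some $k\geq1$. Let $E^{+}(x)$ be the
subgroup of index at most two for which the sign is positive. The next
lemma collects consequences of $(*)$, most of them standard.

\begin{lemma}\label{lem:contract}
Let $x$ be full.
\begin{enumerate}
\item There is a constant $D$ such that a wall $H$ is periodic if and
only if $\pi(H)$ has diameter greater than $D$.
\item The set $\Psi_{x}$ is the root system of a finite parabolic
subgroup, the largest one normalized by $x$.
\item The group $E(x)$ is virtually cyclic. If $\pi(n\Lambda)$ is
unbounded then $n\in E(x)$.
\item If $x$ is straight, the elements that are not divergent for $x$ are
exactly those of $E(x)\smallsetminus E^{+}(x)$.
\item If $x$ fixes $\Psi_{x}$ pointwise, then $x$ is conjugate to an
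element whose reduced words are straight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A periodic wall clearly has unbounded projection. Conversely, if
$\pi(H)$ has large diameter, then by $(*)$ and convexity $H$ passes within
$B$ of every point of a long segment of $\Lambda$. So many of the walls
$x^{-j}H$ meet the ball of radius $B$ about $0\in\Lambda$. Once the
diameter exceeds a constant, two of these walls coincide.

(2) The projection of a periodic wall is unbounded in both directions, so
the wall meets the ball just mentioned. Hence $\Psi_{x}$ is finite, and
its reflections generate a finite group. The parabolic closure of this
group is finite and normalized by $x$. It remains to observe that the
roots of any finite parabolic subgroup normalized by $x$ are periodic.

(3) If $n\in E(x)$, then $n\Lambda$ is parallel to $\Lambda$, and by $(*)$
it lies within distance $B$ of $\Lambda$. Since the action is proper,
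$\langle x\rangle$ has finite index in $E(x)$.

If $\pi(n\Lambda)$ is unbounded, then $n\Lambda$ passes within $B$ of
arbitrarily distant points of $\Lambda$. So there are integers
$a_{i},b_{i}$ with $|b_{i}|\to\infty$ such that the elements
$x^{-b_{i}}nx^{a_{i}}$ lie in a finite set. Equating two of them gives
$nx^{a}n^{-1}=x^{b}$ with $b\neq0$. Translation lengths show that
$|a|=|b|$.

(4) The gallery spelled by the powers of $x^{-1}$ crosses the walls
$x^{-j}H_{\gamma}$, with $j\geq0$ and $\gamma\in\Inv(x^{-1})$. By (1)
their projections tend to $-\infty$. If $n$ is not divergent, then the
projections of the chambers $nx^{j}$, $j\geq0$, are unbounded below. These
chambers stay near $n\Lambda$, so $n\in E(x)$ by (3). We cannot have
$n\in E^{+}(x)$, since then $nx^{j}$ would stay near $x^{j}$.

Conversely, suppose that $nx^{k}=x^{-k}n$. All but at most $2\ell(n)$ of
the walls separating $1$ from $x^{-kj}$ also separate $n$ from
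$nx^{kj}=x^{-kj}n$. So $n$ is not divergent.

(5) This is the usual argument with a generic point on an axis; compare
\cite{marquis}. By (1), a nonperiodic wall does not contain $\Lambda$, so
it meets $\Lambda$ at most once. Choose $p\in\Lambda$ on no nonperiodic
wall, and a chamber $c$ whose closure contains $p$. No periodic wall
separates two of the chambers $x^{j}c$, because $x$ fixes its root. A
nonperiodic wall separates $x^{j}c$ from $x^{j+1}c$ exactly when it
separates $x^{j}p$ from $x^{j+1}p$, and this happens for at most one $j$.
Hence $\ell(c^{-1}x^{j}c)=j\,\ell(c^{-1}xc)$ for all $j\geq1$.
\end{proof}

\subsection{}
For a spherical subset $J\subset S$ put
\[
N_{J}=\{n\in W\mid n\Pi_{J}=\Pi_{J}\}.
\]
The normalizer of $W_{J}$ is $W_{J}\rtimes N_{J}$. Brink and Howlett
\cite{bh2} explain how to compute $N_{J}$, and its action on $\Pi_{J}$,
from the Coxeter diagram.

\begin{definition}\label{def:essential}
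The spherical subset $J$ is \emph{essential in $S$} if the normalizer of
$W_{J}$ lies in no proper parabolic subgroup of $W$, and normalizes no
finite parabolic subgroup strictly containing $W_{J}$. In this case
$N_{J}$ is infinite, and we define a group $\Gamma(S,J)$ of permutations
of $\Pi_{J}$ as follows. If $N_{J}$ is not virtually cyclic, it is the
group induced by $N_{J}$. Otherwise it is the group induced by the
elements of $N_{J}$ that fix both ends of $N_{J}$.
\end{definition}

\begin{lemma}\label{lem:generic}
If $J$ is essential in $S$, there is a straight word $x$ with support $S$
such that $\Psi_{x}$ is a $W$-translate of $\Phi_{J}$.
\end{lemma}

\begin{proof}
By (F2) and (F3), the normalizer of $W_{J}$ contains a full element. A
power of it fixes $\Phi_{J}$ pointwise. Among the full elements that fix
$\Phi_{J}$ pointwise, choose $x$ with $|\Psi_{x}|$ minimal. Passing to a
power, we may assume that $x$ fixes $\Psi_{x}$ pointwise. By Lemma
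\ref{lem:contract}(5) we may also assume that $x$ is straight, provided
that we replace $\Phi_{J}$ by a translate $\Theta\subset\Psi_{x}$. The
support of $x$ is $S$ because $x$ is full.

Suppose that $\Theta\neq\Psi_{x}$. Since $J$ is essential, some $n\in W$
preserves $\Theta$ but not $\Psi_{x}$. Put $x'=nxn^{-1}$ and
$z=x^{m}x'^{m}$. Then $z$ fixes $\Theta$ pointwise. We will show by
ping-pong that, for large $m$, the element $z$ is full and
$\Psi_{z}\subset\Psi_{x}\cap n\Psi_{x}$. This contradicts the choice of
$x$.

Let $\pi'=\pi\circ n^{-1}\colon X\to\R$. This is the coordinate of the
projection to the axis $n\Lambda$ of $x'$. The elements of $E(x)$
preserve $\Psi_{x}$, so $n\notin E(x)$. By Lemma \ref{lem:contract}(3),
both $\pi(n\Lambda)$ and $\pi'(\Lambda)$ lie in some interval
$[-A_{0},A_{0}]$. Put $A=A_{0}+B$. If $|\pi(q)|>A$, then by $(*)$ the
shortest segment from $q$ to $n\Lambda$ passes within $B$ of $\Lambda$.
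As $\pi'$ is constant on this segment and $1$-Lipschitz, we get
$|\pi'(q)|\leq A$. Thus no point has both $|\pi|>A$ and $|\pi'|>A$.

Take $m$ with $\varepsilon=m\tau-2A>D$, and consider the sets
\[
U=\{\pi'<-A\},\qquad V=\{\pi>A\},\qquad V_{0}=\{\pi\geq m\tau-A\}.
\]
We have $V_{0}\subset V\subset X\smallsetminus U$. If $q\notin U$, then
$\pi'(x'^{m}q)>A$, so $|\pi(x'^{m}q)|\leq A$ and $zq\in V_{0}$. Therefore
$z(X\smallsetminus U)\subset V_{0}$. The distance from $V_{0}$ to
$X\smallsetminus V$ is at least $\varepsilon$. It follows that $V$
contains the open $\varepsilon$-neighborhood of $zV$, and that $U$
contains that of $z^{-1}U$. Hence no point lies in all the sets $z^{j}V$,
$j\geq0$, or in all the sets $z^{-j}U$. We conclude that every $q\in X$
satisfies
\begin{equation}\label{eq:pingpong}
\pi(z^{-j}q)\leq A\quad\text{and}\quad\pi(z^{j}q)\geq m\tau-A
\qquad\text{for all large $j$.}
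\end{equation}

Let $H$ be periodic for $z$. By \eqref{eq:pingpong} the diameter of
$\pi(H)$ exceeds $D$, so $H$ is periodic for $x$. In particular $xH=H$.
Then $H$ is also periodic for $x^{-m}zx^{m}=x'^{m}x^{m}$. Exchanging the
roles of $x$ and $x'$ shows that $H$ is periodic for $x'$. Thus
$\Psi_{z}\subset\Psi_{x}\cap n\Psi_{x}$.

If $m$ is large, there is an $i$ such that all the walls
$x^{i}H_{\gamma}$, $\gamma\in\Inv(x)$, project into the open interval
$(A,m\tau-A)$. The sets $X\smallsetminus V$ and $V_{0}$ are connected and
miss these walls. They contain $x^{-j}$ and $x^{j}$ respectively for large
$j$, so they lie on opposite sides of each of these walls. By
\eqref{eq:pingpong}, each of these walls separates $z^{-j}g$ from
$z^{j}g$ for every chamber $g$ and all large $j$. As in the proof of
Lemma \ref{lem:periodic}(3), the corresponding reflections lie in
$\Pc(z)$. They generate $x^{i}Wx^{-i}=W$, so $z$ is full.
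\end{proof}

\begin{proposition}\label{prop:indefinite}
Up to isomorphism, the groups $G(x)$ for straight words $x$ with support
$S$ are the groups $\Gamma(S,J)$ with $J$ essential in $S$.
\end{proposition}

\begin{proof}
Let $x$ be long, with support $S$. By Lemma \ref{lem:contract}(2) there
are $g\in W$ and a spherical $J$ with $g\Delta_{x}=\Pi_{J}$. The full
element $gxg^{-1}$ lies in $N_{J}$, and $W_{J}$ is the largest finite
parabolic subgroup that it normalizes. So $J$ is essential. By Lemma
\ref{lem:generic}, every essential $J$ arises in this way.

The stabilizer of $\Delta_{x}$ is $N=g^{-1}N_{J}g$. By Lemmas
\ref{lem:splice} and \ref{lem:contract}(4), the group $G(x)$ is induced
by the elements of $N$ outside $E(x)\smallsetminus E^{+}(x)$. If $N$ is
virtually cyclic then $N\subset E(x)$, and $N\cap E^{+}(x)$ is the
subgroup that fixes both ends. If $N$ is not virtually cyclic, then
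neither is the kernel of its action on $\Delta_{x}$. No coset of this
kernel can then lie in $E(x)$, so $G(x)$ is the whole image of $N$. In
both cases $G(x)\cong\Gamma(S,J)$.
\end{proof}

\section{Holonomy and complexity}\label{s:main}

\subsection{}
We return to an arbitrary Coxeter system $(W,S)$ of finite rank. By an
\emph{essential pair} we mean a pair $(I,J)$, where $I\subset S$ is
irreducible and indefinite and $J$ is essential in $I$. The \emph{local
groups} of an irreducible nonspherical subset $I\subset S$ are the images
of the maps $h_{K}$ if $I$ is affine, and the groups $\Gamma(I,J)$ if $I$
is indefinite. We can now answer Problem \ref{prob:main}.

\begin{theorem}\label{thm:main}
Let $M$ be the syntactic monoid of $\Red(W)$.
\begin{enumerate}
\item A finite group embeds in $M$ if and only if it embeds in a product
$G_{1}\times\dotsb\times G_{k}$, $k\geq0$, where $G_{j}$ is a local group
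of $I_{j}$ and $I_{1},\dotsc,I_{k}$ are the components of a subset of
$S$, none of them spherical.
\item The language $\Red(W)$ is star-free if and only if $S$ has no
irreducible affine subset with three or more elements, and $\Gamma(I,J)$
is trivial for every essential pair.
\item If $\Gamma(I,J)$ is solvable for every essential pair, then
$\Red(W)\in\ACC$. Otherwise $\Red(W)$ is $\NC$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop:affine} and \ref{prop:indefinite} identify the
groups $G_{I}(x)$ with the local groups of $I$. So (1) is Proposition
\ref{prop:support}. The local groups of an affine $I$ are abelian, and by
Theorem \ref{thm:affine} they are all trivial exactly when $|I|=2$. Now
(2) and (3) follow from (L1) and (L2).
\end{proof}

In several familiar classes the criterion can be read directly from the
diagram. Write $m_{st}$ for the order of $st$.

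\begin{corollary}\label{cor:classes}
The following hold.
\begin{enumerate}
\item If $m_{st}\leq3$ for all $s,t$, then $\Red(W)$ is star-free if and
only if $W$ is finite.
\item If $m_{st}$ is even or infinite for all $s\neq t$, then $\Red(W)$
is star-free if and only if $S$ has no subset of type $\widetilde C_{2}$.
\item If no three generators form a spherical subset, then $\Red(W)$ is
star-free if and only if $S$ has no subset of type $\widetilde A_{2}$,
$\widetilde C_{2}$ or $\widetilde G_{2}$.
\item If $S$ does not contain five elements that commute pairwise and are
conjugate in $W$, then $\Red(W)\in\ACC$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A minimal nonspherical simply-laced diagram is affine and has at
least three nodes.

(2) Distinct generators are not conjugate, so every $\Gamma(I,J)$ is
trivial. The only irreducible affine diagram with at least three nodes and
no odd label is $\widetilde C_{2}$.

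(3) Irreducible affine diagrams with four or more nodes contain spherical
triples, and $\Gamma(I,J)$ is trivial if $|J|\leq1$. Suppose that
$|J|=2$, and let $w_{J}$ be the longest element of $W_{J}$. An element
$n\neq1$ of $N_{J}$ would have a left descent $s\notin J$. Then all three
elements of $J\cup\{s\}$ would be left descents of $w_{J}n=nw_{J}$, and
this set would be spherical. So $N_{J}$ is trivial and $J$ is not
essential.

(4) The automorphism group of a connected spherical diagram is solvable.
So a nonsolvable $\Gamma(I,J)$ has an orbit of at least five components
of $J$. Each of these contains a member of one conjugacy class of
generators.
\end{proof}

\begin{corollary}\label{cor:e10}
If $S$ has a subset of type $E_{10}$, then $\Red(W)$ is $\NC$-complete.
\end{corollary}

\begin{proof}
We may assume that $S$ has type $E_{10}$. Then $W$ is generated by the
reflections in the facets of a simplex of finite volume in hyperbolic
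space $\HH^{9}$, and its proper parabolic subgroups are virtually abelian
\cite{humphreys}. The diagram contains a path $s_{1},\dotsc,s_{9}$ of
type $A_{9}$. Put $J=\{s_{1},s_{3},s_{5},s_{7},s_{9}\}$.

The fixed set of $W_{J}$ is a subspace $\HH^{4}$, tiled by translates of
four-dimensional faces of the simplex. An element of $W$ that takes one of
these tiles to another preserves $\HH^{4}$, and so normalizes $W_{J}$.
Hence the normalizer acts on $\HH^{4}$ as a lattice. A lattice is not
virtually abelian, and it preserves no nonempty proper totally geodesic
subspace. The fixed set of a finite parabolic subgroup strictly containing
$W_{J}$ is such a subspace. Therefore $J$ is essential and $N_{J}$ is not
virtually cyclic.

Inside the symmetric group of type $A_{9}$, we can permute the blocks
$\{1,2\},\dotsc,\{9,10\}$ arbitrarily while keeping the order within each
block. These elements lie in $N_{J}$ and induce every permutation of
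$\Pi_{J}$. So $\Gamma(S,J)$ is the symmetric group on five letters, and
Theorem \ref{thm:main}(3) applies.
\end{proof}

\begin{remark}
The condition on essential pairs in Theorem \ref{thm:main}(2) cannot be
dropped. Let $S=\{a,b,s,p\}$ with $m_{ab}=3$, $m_{bs}=4$,
$m_{sp}=\infty$, and all other labels $2$. There is no irreducible affine
subset with three or more elements. Let $y$ be the product of the longest
elements of $W_{\{a,b,s\}}$ and $W_{\{a,b\}}$. It interchanges
$\alpha_{a}$ and $\alpha_{b}$, and all its reduced words begin and end
with $s$. No braid move in $(yp)^{n}$ can therefore involve $p$, so $yp$
is straight. The word $a(yp)^{n}a$ is reduced exactly when $n$ is odd.
\end{remark}

\begin{remark}
Recognizing reduced words can be easier than multiplying them. The word
problem is $\NC$-hard in any Coxeter group with a subdiagram of type
$A_{4}$, by Barrington's theorem \cite{barrington}. Yet Theorem
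\ref{thm:affine} puts $\Red(W)$ in $\ACC$ for every irreducible affine
Weyl group. Whether $\ACC$ and $\NC$ really differ is of course an open
problem.
\end{remark}

\begin{remark}
Corollary \ref{cor:ac} characterizes membership in $\AC$ for every $W$,
but we have made it explicit only in affine type. In indefinite type the
length is no longer given by a homomorphism on the stabilizer of
$\Delta_{x}$, and we do not have a criterion in terms of $N_{J}$ alone.
We also do not know whether every Coxeter group has some other finite
generating set whose language of geodesics is star-free.
\end{remark}

\end{document}
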